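\documentclass[11pt,a4paper]{amsart}

\usepackage[margin=1.25in]{geometry}
\usepackage{amsthm,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=\textup{(\roman*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\aug}[1]{\mathfrak{a}_{#1}}
\newcommand{\Gc}[1]{G_{\mathrm{c}}(#1)}
\newcommand{\conj}[2]{{}^{#1}\!#2}
\numberwithin{equation}{section}

\title[Homogeneous components in quotients]{Homogeneous components in quotients of graded quasi-Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{quasi-Hopf algebra, strong grading, quasi-Hopf ideal, subcoalgebra, retraction}

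\begin{document}

\begin{abstract}
We give a short proof of the Calder\'on--Galindo classification of the quasi-Hopf ideals of a faithfully graded quasi-Hopf algebra. In any quotient, the degrees whose component has an image containing $1$ form a normal subgroup. The image of a component depends only on the coset of its degree, and the images attached to distinct cosets are independent. This statement follows from two elementary lemmas on subcoalgebras, and it yields both the classification by admissible pairs and the classification by retractions. We also recover the tensor product decomposition of the lifted quotient and the description of the fibres as torsors. The field, the grading group and the dimension are arbitrary, and the antipode need not be bijective.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:Intro}

Let $G$ be a group and let $H=\bigoplus_{g\in G}H_g$ be a quasi-Hopf algebra over a field $\kk$ with a faithful $G$-grading (Definition~\ref{def:Grad}). Calder\'on and Galindo~\cite{CG26} classified the quasi-Hopf ideals $I$ of $H$ in two ways. Their first main theorem~\cite[Thm.~4.8]{CG26} uses pairs $(N,K)$, where $N\unlhd G$ and $K$ is an ideal of $H_N=\bigoplus_{n\in N}H_n$. Their second~\cite[Thm.~5.26]{CG26} uses triples $(N,J,\tau)$, where $J$ is an ideal of $H_e$ and $\tau\colon H_N/H_NJ\to H_e/J$ is a retraction. We derive both theorems, under the original hypotheses, from a single short argument.

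Two facts carry the difficulty. One is that $I$ is graded by $G/N$. In~\cite[\S3]{CG26} this rests on a correspondence between gradings and certain cocentral morphisms to group algebras, whose proof uses quasi-coassociativity and the Drinfeld twist. The other is that $H_e$ and $H_N$ have the same image in $H/I$. It is obtained from a criterion for one degree at a time, followed by a minimal-counterexample argument on supports~\cite[Prop.~5.15, Thm.~5.16]{CG26}.

Group algebras suggest a more direct route. Suppose that $H=\kk[E]$ is graded by a surjection of groups $E\to G$. In a quotient group of $E$, the fibres of this surjection become cosets of one subgroup, so any two of their images are equal or disjoint. The same holds in general. Write $Q_g$ for the image of $H_g$ in $H/I$ and \emph{define}
\[
N_I:=\{\,g\in G\mid 1\in Q_g\,\}.
\]
Theorem~\ref{thm:Images} states that $N_I$ is a normal subgroup, that $Q_g$ depends only on the coset $gN_I$, and that
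\[
H/I=\bigoplus_{gN_I\in G/N_I}Q_g.
\]
This contains both facts. With our definition of $N_I$, the second one is a formal consequence of the inclusions $Q_gQ_h\subseteq Q_{gh}$. Only the directness of the sum needs an idea. If $Q_g$ meets $\sum_iQ_{g_i}$ nontrivially, the intersection is a nonzero subcoalgebra, and the antipode axioms give $1\in\sum_iQ_{g^{-1}g_i}$ (Lemma~\ref{lem:Unit}). A sum of subcoalgebras contains $1$ only if one of its terms does (Lemma~\ref{lem:Sum}), so some $g_i$ lies in $gN_I$. Coactions, the Drinfeld twist and quasi-coassociativity play no role.

The two classifications, Theorems~\ref{thm:Pairs} and~\ref{thm:Retr}, then follow from the usual description of graded ideals in a strongly graded algebra. Proposition~\ref{prop:Split} and Theorem~\ref{thm:Torsor} recover the refinements in~\cite[Cor.~5.23, Prop.~6.7, Thm.~6.9]{CG26}: the isomorphism $H_N/H_NJ\cong(H_e/J)\otimes\kk[N]$, the criterion for a pair $(N,J)$ to occur, and the parametrization of the ideals over it by equivariant homomorphisms. We do not revisit the crossed-product computations or the examples of that paper.

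The classification statements and their terminology are due to Calder\'on and Galindo. Our contribution is Theorem~\ref{thm:Images} as a starting point, together with its direct proof. The ingredients have precedents. Lemma~\ref{lem:Unit} is the computation of~\cite[Prop.~2.7]{CG26}, applied to a subcoalgebra of a quotient. For coassociative coalgebras, Lemma~\ref{lem:Sum} is a case of the classical fact that a simple subcoalgebra of a sum of subcoalgebras lies in one of them~\cite[Prop.~8.0.3]{Sw69}; operators like those in its proof also appear in~\cite[Lem.~5.14]{CG26}. Section~\ref{sec:Char} is a condensed version of the corresponding arguments of~\cite{CG26}. For ordinary Hopf algebras, the descent of a cocentral grading to a quotient was studied earlier by Bichon, Neshveyev and Yamashita~\cite[\S2]{BNY18}, and an analogous classification for fusion categories is~\cite[Thm.~4.8]{GJ25}. None of these results is assumed below.

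Section~\ref{sec:Prelim} collects the definitions and the facts on strong gradings that we need. Section~\ref{sec:Images} contains the main argument. The two classifications are deduced in Section~\ref{sec:Class}, and their fibres are described in Section~\ref{sec:Char}.

\section{Preliminaries and notation}\label{sec:Prelim}

We work over an arbitrary field $\kk$. The group $G$ has identity $e$ and may be infinite. The basis of $\kk[G]$ is denoted $\{\zeta_g\}_{g\in G}$. For $N\unlhd G$, let $\aug{N}$ be the span of the elements $\zeta_n-\zeta_e$ with $n\in N$. Then $\aug{N}\cdot\kk[G]$ is the kernel of $\kk[G]\to\kk[G/N]$, and so it determines $N$.

\subsection{Quasi-Hopf algebras}

A \emph{quasi-Hopf algebra}~\cite{D89,BCPV19} is a unital algebra $H$ with algebra morphisms $\Delta\colon H\to H\otimes H$ and $\varepsilon\colon H\to\kk$, an algebra anti-morphism $S\colon H\to H$, an invertible element $\Phi\in H^{\otimes3}$, and elements $\alpha,\beta\in H$, subject to Drinfeld's axioms. We do not require $S$ to be bijective. Write $\Delta(x)=x'\otimes x''$ and $\Phi^{-1}=\Phi^{(-1)}\otimes\Phi^{(-2)}\otimes\Phi^{(-3)}$, with summation understood. The only axioms that enter our computations are
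\begin{gather}
\varepsilon(x')\,x''=x=x'\,\varepsilon(x''),\label{eq:Counit}\\
S(x')\,\alpha\,x''=\varepsilon(x)\,\alpha,\label{eq:Antipode}\\
S(\Phi^{(-1)})\,\alpha\,\Phi^{(-2)}\,\beta\,S(\Phi^{(-3)})=1.\label{eq:Phi}
\end{gather}

A \emph{morphism} of quasi-Hopf algebras is an algebra morphism that is compatible with $\Delta$, $\varepsilon$, $S$ and preserves $\Phi$, $\alpha$, $\beta$. A \emph{quasi-Hopf ideal} is a two-sided ideal $I$ with $\Delta(I)\subseteq I\otimes H+H\otimes I$, $\varepsilon(I)=0$ and $S(I)\subseteq I$. The quotient $H/I$ is then a quasi-Hopf algebra, and the quasi-Hopf ideals are exactly the kernels of morphisms.

By a \emph{subcoalgebra} we mean a subspace $C$ with $\Delta(C)\subseteq C\otimes C$; no coassociativity is implied. Sums of subcoalgebras and their images under morphisms are subcoalgebras. So is the intersection of two, because $(C\otimes C)\cap(D\otimes D)=(C\cap D)\otimes(C\cap D)$. By~\eqref{eq:Counit}, $\varepsilon$ cannot vanish on a nonzero subcoalgebra, which therefore contains an element of counit $1$.

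\subsection{Graded quasi-Hopf algebras}

\begin{definition}[Grading]\label{def:Grad}
A \emph{$G$-grading} of a quasi-Hopf algebra $H$ is a decomposition $H=\bigoplus_{g\in G}H_g$ into subcoalgebras such that
\[
H_gH_h\subseteq H_{gh},\qquad S(H_g)\subseteq H_{g^{-1}},\qquad \Phi\in H_e^{\otimes3},\qquad \alpha,\beta\in H_e.
\]
It is \emph{faithful} if no $H_g$ is zero.
\end{definition}

For the rest of the paper, $H$ is faithfully $G$-graded. In any group-graded algebra, the neutral component contains $1$ and the inverses of those of its elements that are units. Hence $1\in H_e$ and $\Phi^{-1}\in H_e^{\otimes3}$, and~\eqref{eq:Phi} takes the form
\begin{equation}\label{eq:One}
1=\sum_iS(b_i)\,\alpha\,c_i,\qquad\text{with } b_i,c_i\in H_e.
\end{equation}

For $N\unlhd G$ and $\bar g=gN$, put $H_{\bar g}:=\bigoplus_{n\in N}H_{gn}$. These subspaces visibly form a faithful $G/N$-grading of $H$. Its neutral component $H_N$ is a faithfully $N$-graded quasi-Hopf subalgebra. The \emph{grading map} is the linear map
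\[
\pi\colon H\to\kk[G],\qquad \pi(x)=\varepsilon(x)\,\zeta_g\quad(x\in H_g).
\]
It is an algebra morphism, and it is surjective since each $H_g$ has an element of counit $1$.

\begin{lemma}\label{lem:Unit}
Let $q\colon H\to Q$ be a morphism of quasi-Hopf algebras, and put $Q_g:=q(H_g)$. If $C\subseteq Q_g$ is a nonzero subcoalgebra, then $1\in Q_{g^{-1}}\,C\,Q_e$.
\end{lemma}

\begin{proof}
Take $x\in C$ with $\varepsilon(x)=1$. By~\eqref{eq:Antipode} in $Q$, we have $q(\alpha)=S(x')\,q(\alpha)\,x''$, where $x'$ and $x''$ may be taken in $C$. Thus $q(\alpha)\in Q_{g^{-1}}Q_eC\subseteq Q_{g^{-1}}C$. Applying $q$ to~\eqref{eq:One} gives $1\in Q_e\,q(\alpha)\,Q_e\subseteq Q_{g^{-1}}CQ_e$.
\end{proof}

The case $q=\id$, $C=H_g$ shows that the grading is strong:
\begin{equation}\label{eq:Strong}
1\in H_{g^{-1}}H_g\qquad\text{for all } g\in G.
\end{equation}

An ideal $I$ of $H$ is \emph{graded} if $I=\bigoplus_g(I\cap H_g)$. An ideal $J$ of $H_e$ is \emph{$G$-invariant} if $H_gJ=JH_g$ for all $g$. The next lemma is the standard correspondence for strongly graded algebras~\cite{NVO04}; compare~\cite[Props.~4.4 and~5.1]{CG26}.

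\begin{lemma}\label{lem:Graded}
Let $I$ be a two-sided ideal of $H$. Then:
\begin{enumerate}
\item $I\cap H_g=H_g(I\cap H_e)=(I\cap H_e)H_g$ for all $g\in G$.
\item If $I$ is a quasi-Hopf ideal, then $I\cap H_e$ is a $G$-invariant quasi-Hopf ideal of $H_e$.
\item The map $I\mapsto I\cap H_e$ is a bijection from the graded quasi-Hopf ideals of $H$ to the $G$-invariant quasi-Hopf ideals of $H_e$, with inverse $J\mapsto HJ$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By~\eqref{eq:Strong}, $I\cap H_g\subseteq H_gH_{g^{-1}}(I\cap H_g)\subseteq H_g(I\cap H_e)\subseteq I\cap H_g$. The other side is symmetric.

(ii) The ideal $I\cap H_e$ is the kernel of the morphism $H_e\to H/I$, and it is invariant by (i).

(iii) A graded $I$ equals $H(I\cap H_e)$ by (i). Conversely, for a $G$-invariant quasi-Hopf ideal $J$, the subspace $HJ=JH=\bigoplus_gH_gJ$ is a graded two-sided ideal meeting $H_e$ in $J$. It is a quasi-Hopf ideal because $\Delta$ and $\varepsilon$ are multiplicative and $S(HJ)\subseteq JH$.
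\end{proof}

\section{Images of the homogeneous components}\label{sec:Images}

In this section we determine how the components of $H$ sit inside a quotient, and we read off the associated normal subgroup.

\subsection{The decomposition theorem}

\begin{lemma}\label{lem:Sum}
Let $C_1,\dots,C_r$ be subcoalgebras of a quasi-Hopf algebra $Q$. If $1\in C_1+\dots+C_r$, then $1\in C_i$ for some $i$.
\end{lemma}

\begin{proof}
Otherwise there are linear functionals $\phi_i$ on $Q$ with $\phi_i(1)=1$ and $\phi_i(C_i)=0$. The operator $E_i(x):=\phi_i(x')\,x''$ fixes $1$, maps every $C_j$ into itself, and kills $C_i$. Hence $E_1\cdots E_r$ fixes $1$ and kills $C_1+\dots+C_r$. This is impossible, as $1\neq0$ in $Q$.
\end{proof}

\begin{theorem}\label{thm:Images}
Let $I\subseteq H$ be a quasi-Hopf ideal, let $Q_g$ be the image of $H_g$ in $H/I$, and set $N_I:=\{\,g\in G\mid 1\in Q_g\,\}$. Then:
\begin{enumerate}
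\item $N_I$ is a normal subgroup of $G$, and $Q_{gn}=Q_g$ for all $g\in G$ and $n\in N_I$.
\item $H/I=\bigoplus_{gN_I\in G/N_I}Q_g$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) We have $1\in Q_e$, $Q_gQ_h\subseteq Q_{gh}$, $S(Q_g)\subseteq Q_{g^{-1}}$ and $S(1)=1$, so $N_I$ is a subgroup. Let $n\in N_I$. By~\eqref{eq:Strong},
\[
1\in Q_gQ_{g^{-1}}\subseteq Q_gQ_nQ_{g^{-1}}\subseteq Q_{gng^{-1}},
\]
so $N_I$ is normal. Moreover, $Q_g\subseteq Q_gQ_n\subseteq Q_{gn}\subseteq Q_{gn}Q_{n^{-1}}\subseteq Q_g$.

(ii) The subcoalgebras $Q_g$ span $H/I$. Let $g_1,\dots,g_r\notin gN_I$, and suppose that the subcoalgebra $C:=Q_g\cap(Q_{g_1}+\dots+Q_{g_r})$ is nonzero. Lemma~\ref{lem:Unit} gives
\[
1\in Q_{g^{-1}}\,C\,Q_e\subseteq Q_{g^{-1}g_1}+\dots+Q_{g^{-1}g_r}.
\]
By Lemma~\ref{lem:Sum}, $g^{-1}g_i\in N_I$ for some $i$, a contradiction. Hence the sum is direct.
\end{proof}

\subsection{The associated subgroup}

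We now give three characterizations of $N_I$. The first is the definition used in~\cite{CG26}, and the other two lead to the two classifications.

\begin{proposition}\label{prop:Subgroup}
Let $I\subseteq H$ be a quasi-Hopf ideal, let $N\unlhd G$, and put $K:=I\cap H_N$. Each of the following conditions is equivalent to $N=N_I$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\pi(I)=\aug{N}\cdot\kk[G]$.
\item $I$ is $G/N$-graded and $\aug{N}\subseteq\pi(K)$.
\item $I$ is $G/N$-graded and $H_N=H_e+K$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $N=N_I$. By Theorem~\ref{thm:Images}(i), the image of $H_{\bar g}$ in $H/I$ is $Q_g$. These images are independent by Theorem~\ref{thm:Images}(ii), so $I$ is $G/N$-graded. Since $H_N$ and $H_e$ have the same image, $H_N=H_e+K$. Thus (c) holds.

(c) $\Rightarrow$ (b). For $n\in N$, take $t\in H_n$ with $\varepsilon(t)=1$, and write $t=b+k$ with $b\in H_e$ and $k\in K$. Then $\varepsilon(b)=1$, so $\pi(k)=\zeta_n-\zeta_e$.

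(b) $\Rightarrow$ (a). The image $\pi(I)$ is an ideal containing $\aug{N}$, hence it contains $\aug{N}\cdot\kk[G]$. Conversely, $I$ is spanned by elements $x\in I\cap H_{\bar g}$. For these, the image of $\pi(x)$ in $\kk[G/N]$ is $\varepsilon(x)\zeta_{\bar g}=0$.

Finally, (a) holds for at most one normal subgroup, and we have shown that it holds for $N_I$. Hence (a) implies $N=N_I$.
\end{proof}

\section{Classification of quasi-Hopf ideals}\label{sec:Class}

Both classifications come from applying Lemma~\ref{lem:Graded} to a $G/N$-grading and selecting the ideals with $N_I=N$ by Proposition~\ref{prop:Subgroup}.

\subsection{Admissible pairs}

\begin{definition}[Admissible pair]
A pair $(N,K)$ is \emph{admissible} if $N\unlhd G$, $K$ is a $G/N$-invariant quasi-Hopf ideal of $H_N$, and $\aug{N}\subseteq\pi(K)$.
\end{definition}

\begin{theorem}[{\cite[Thm.~4.8]{CG26}}]\label{thm:Pairs}
The map $I\mapsto(N_I,\,I\cap H_{N_I})$ is a bijection from the quasi-Hopf ideals of $H$ to the admissible pairs. Its inverse sends $(N,K)$ to $HK=\sum_{\bar g\in G/N}H_{\bar g}K$.
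\end{theorem}

\begin{proof}
Fix $N\unlhd G$. By Lemma~\ref{lem:Graded}(iii), the maps $I\mapsto I\cap H_N$ and $K\mapsto HK$ match the $G/N$-graded quasi-Hopf ideals of $H$ with the $G/N$-invariant quasi-Hopf ideals of $H_N$. By Proposition~\ref{prop:Subgroup}(b), the ideals with $N_I=N$ are exactly the $G/N$-graded ones for which $\aug{N}\subseteq\pi(K)$.
\end{proof}

\subsection{Retractions}\label{subsec:Retr}

Let $J$ be a $G$-invariant quasi-Hopf ideal of $H_e$. By Lemma~\ref{lem:Graded}(iii),
\[
A:=H/HJ=\bigoplus_{g\in G}A_g,\qquad A_g:=H_g/H_gJ,
\]
is a $G$-graded quasi-Hopf algebra. The grading is faithful, since each $A_g$ has an element of counit $1$. All the preceding results therefore apply to $A$. We have $A_e=H_e/J$, and for $N\unlhd G$ the subalgebra $A_N=H_N/H_NJ$ is called the \emph{lifted quotient}. A \emph{retraction} is a morphism of quasi-Hopf algebras $\tau\colon A_N\to A_e$ that restricts to the identity on $A_e$.

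\begin{definition}[Split admissible datum]
A triple $(N,J,\tau)$ as above is a \emph{split admissible datum} if $\ker\tau$ is $G/N$-invariant in $A$. We write $K_\tau$ for the preimage of $\ker\tau$ in $H_N$.
\end{definition}

\begin{theorem}[{\cite[Thm.~5.26]{CG26}}]\label{thm:Retr}
For a quasi-Hopf ideal $I\subseteq H$, put $N:=N_I$ and $J:=I\cap H_e$. There is a unique retraction $\tau\colon H_N/H_NJ\to H_e/J$ with kernel $(I\cap H_N)/H_NJ$. The map $I\mapsto(N,J,\tau)$ is a bijection from the quasi-Hopf ideals of $H$ to the split admissible data, with inverse $(N,J,\tau)\mapsto HK_\tau$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:Graded}(ii), $I\cap H_e$ is always a $G$-invariant quasi-Hopf ideal. Fix such an ideal $J$ and a subgroup $N\unlhd G$. The quasi-Hopf ideals $I$ with $I\cap H_e=J$ contain $HJ$. They correspond, through $\bar I:=I/HJ$, to the quasi-Hopf ideals of $A$ with $\bar I\cap A_e=0$. Since $H_g$ and $A_g$ have the same image in $H/I=A/\bar I$, we have $N_I=N_{\bar I}$.

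Apply Lemma~\ref{lem:Graded}(iii) to the $G/N$-grading of $A$, and then Proposition~\ref{prop:Subgroup}(c). They show that $\bar I\mapsto L:=\bar I\cap A_N$ is a bijection from the ideals with $\bar I\cap A_e=0$ and $N_{\bar I}=N$ to the $G/N$-invariant quasi-Hopf ideals $L$ of $A_N$ such that
\[
A_N=A_e\oplus L.
\]
This decomposition says that the morphism $A_e\to A_N/L$ is an isomorphism. Equivalently, $L$ is the kernel of a retraction $\tau$, which is necessarily the projection along $L$. Finally, $K_\tau=I\cap H_N$, so $I=HK_\tau$ by Theorem~\ref{thm:Pairs}.
\end{proof}

\begin{remark}
Using condition (b) instead of (c) in this proof gives the classification by reduced data $(N,J,L)$ of~\cite[Cor.~5.7]{CG26}. The transversality theorem~\cite[Thm.~5.16]{CG26} is the implication (a) $\Rightarrow$ (c) for $N=G$: if $\pi(I)=\aug{G}$, then $H=H_e+I$.
\end{remark}

\section{Splittings and characters}\label{sec:Char}

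We keep $N$, $J$ and $A$ as in Subsection~\ref{subsec:Retr}, and we say that a quasi-Hopf ideal $I$ \emph{lies over} $(N,J)$ if $N_I=N$ and $I\cap H_e=J$. An element $u$ is \emph{group-like} if $\Delta(u)=u\otimes u$ and $\varepsilon(u)=1$. The central group-like units of $A_e$ form an abelian group $\Gc{A_e}$.

\subsection{Group-like splittings}

\begin{definition}[Splittings and equivariance]\label{def:Equiv}
A \emph{group-like splitting} of $A_N$ is a family $(u_n)_{n\in N}$ of group-like units $u_n\in A_n$ that commute with $A_e$ and satisfy $u_nu_m=u_{nm}$. Such a family, or a group homomorphism $\gamma\colon N\to\Gc{A_e}$, is \emph{equivariant} if, respectively,
\[
a\,u_n=u_{gng^{-1}}\,a
\qquad\text{or}\qquad
a\,\gamma(n)=\gamma(gng^{-1})\,a
\]
for all $g\in G$, $n\in N$ and $a\in A_g$.
\end{definition}

\begin{remark}
In~\cite{CG26} these conditions are written $\conj{g}{u_n}=u_{gng^{-1}}$ and $\conj{g}{\gamma(n)}=\gamma(gng^{-1})$. There, for $x$ commuting with $A_e$, one sets $\conj{g}{x}:=\sum_ih_ixk_i$, where $1=\sum_ih_ik_i$ with $h_i\in A_g$ and $k_i\in A_{g^{-1}}$. This is the Miyashita action; see, e.g.,~\cite{OL10}. The two formulations agree because $\conj{g}{x}$ is the unique $y\in A$ with $ya=ax$ for all $a\in A_g$. Indeed, $k_ia\in A_e$ gives $\conj{g}{x}\,a=\sum_ih_ik_iax=ax$, and any such $y$ equals $\sum_iyh_ik_i=\conj{g}{x}$.
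\end{remark}

We give $A_e\otimes\kk[N]$ the tensor product quasi-Hopf structure, graded by the second factor.

\begin{proposition}[{\cite[Thm.~5.19, Lem.~6.5]{CG26}}]\label{prop:Split}
Let $\tau\colon A_N\to A_e$ be a retraction. Then:
\begin{enumerate}
\item The formula $\Theta(x):=\tau(x)\otimes\zeta_n$, for $x\in A_n$, defines an isomorphism of $N$-graded quasi-Hopf algebras $\Theta\colon A_N\to A_e\otimes\kk[N]$.
\item There is a unique group-like splitting $(u_n)$ with $\tau(u_n)=1$, and $\ker\tau=\sum_{n}A_e(u_n-1)$. Every group-like splitting arises in this way from exactly one retraction.
\item $\ker\tau$ is $G/N$-invariant if and only if $(u_n)$ is equivariant.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Since $\tau$ is a morphism, Definition~\ref{def:Grad} shows that $\Theta$ is one too. Lemma~\ref{lem:Graded}(i), applied to $A_N$, gives $\ker\tau\cap A_n=A_n(\ker\tau\cap A_e)=0$. By~\eqref{eq:Strong}, $A_e=\tau(A_nA_{n^{-1}})\subseteq\tau(A_n)A_e=\tau(A_n)$. Thus $\tau$ maps each $A_n$ bijectively onto $A_e$, and $\Theta$ is bijective.

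(ii) By (i), the elements $u_n:=\Theta^{-1}(1\otimes\zeta_n)$ form a group-like splitting, and $u_n$ is the only element of $A_n$ sent to $1$. Also $\Theta^{-1}(b\otimes\zeta_n)=bu_n$ for $b\in A_e$. An element $\sum_nb_nu_n$ lies in $\ker\tau$ exactly when $\sum_nb_n=0$, and it then equals $\sum_nb_n(u_n-1)$. This gives the kernel.

Now let $(u_n)$ be any group-like splitting. Then $u_e=1$, and each element of $A_n$ is uniquely of the form $bu_n$ with $b\in A_e$. A retraction with $\tau(u_n)=1$ must be given by $\tau(bu_n)=b$. This formula defines an algebra morphism that is compatible with $\Delta$ and $\varepsilon$ and fixes $A_e$, so it preserves $\Phi$, $\alpha$ and $\beta$. As for the antipode, $u_n$ commutes with $A_e$, so $S(u_n)$ commutes with $S(A_e)$. By~\eqref{eq:One} and~\eqref{eq:Antipode} in $A$,
\[
S(u_n)u_n=\sum_iS(u_n)S(b_i)\,\alpha\,c_iu_n=\sum_iS(b_i)\bigl(S(u_n)\,\alpha\,u_n\bigr)c_i=1.
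\]
Hence $S(bu_n)=S(b)u_{n^{-1}}$, and $\tau S=S\tau$.

(iii) Put $L:=\ker\tau$. If $L$ is invariant, then $AL$ is a two-sided ideal with $AL\cap A_N=L$, and so $AL\cap A_e=0$. By Lemma~\ref{lem:Graded}(i), it meets every $A_h$ trivially. Each $u_n$ is congruent to $1$ modulo $AL$, so for $a\in A_g$ we get
\[
au_n-u_{gng^{-1}}a\in AL\cap A_{gn}=0.
\]
Conversely, equivariance gives $A_g(u_n-1)=(u_{gng^{-1}}-1)A_g$. Since $L=\sum_nA_e(u_n-1)=\sum_n(u_n-1)A_e$, summing over $n$ yields $A_gL=LA_g$. Summing over a coset of $N$ shows that $L$ is $G/N$-invariant.
\end{proof}

\subsection{The fibres}

\begin{theorem}[{\cite[Cor.~5.23, Prop.~6.7, Thm.~6.9]{CG26}}]\label{thm:Torsor}
Let $N\unlhd G$ and let $J$ be a $G$-invariant quasi-Hopf ideal of $H_e$. Then:
\begin{enumerate}
\item Some quasi-Hopf ideal lies over $(N,J)$ if and only if $H_N/H_NJ$ has an equivariant group-like splitting. In that case $H_N/H_NJ\cong(H_e/J)\otimes\kk[N]$ as $N$-graded quasi-Hopf algebras.
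\item Fix an equivariant group-like splitting $(u_n)$. Then
\[
\gamma\longmapsto I_\gamma:=\bigl\langle\,J,\ \widetilde u_n-\widetilde\gamma(n)\mid n\in N\,\bigr\rangle_H,
\]
where tildes denote arbitrary lifts to $H$, is a bijection from the equivariant homomorphisms $N\to\Gc{H_e/J}$ to the quasi-Hopf ideals over $(N,J)$. The retraction $\tau$ of $I_\gamma$ satisfies $\tau(u_n)=\gamma(n)$.
\end{enumerate}
In particular, the set of ideals over $(N,J)$ is either empty or a torsor under the group of equivariant homomorphisms.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:Retr} and Proposition~\ref{prop:Split}, the ideals over $(N,J)$ correspond bijectively to the equivariant group-like splittings $(v_n)$. The ideal attached to $(v_n)$ is the preimage in $H$ of the ideal of $A$ generated by the elements $v_n-1$. Together with Proposition~\ref{prop:Split}(i), this proves (i).

For (ii), any family of units $v_n\in A_n$ is uniquely of the form $v_n=\gamma(n)^{-1}u_n$ with $\gamma(n)\in A_e^\times$. The element $v_n$ is group-like and commutes with $A_e$ exactly when $\gamma(n)\in\Gc{A_e}$. The family is then multiplicative exactly when $\gamma$ is a homomorphism. For $a\in A_g$ and $m:=gng^{-1}$, we have
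\[
a\,v_n=a\,\gamma(n)^{-1}u_n,\qquad v_m\,a=\gamma(m)^{-1}a\,u_n.
\]
Hence $(v_n)$ is equivariant if and only if $\gamma$ is. Finally, $u_n-\gamma(n)=\gamma(n)(v_n-1)$. Therefore the ideal attached to $(v_n)$ is $I_\gamma$, and its retraction sends $u_n$ to $\gamma(n)$.

The equivariant homomorphisms form a group under pointwise multiplication. We have just shown that its action $\gamma\cdot(u_n):=(\gamma(n)^{-1}u_n)$ on the equivariant group-like splittings is simply transitive, which is the last assertion.
\end{proof}

\end{document}
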